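\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Subquadratic Viscous Hamilton--Jacobi Equations\\ with Data of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for viscous Hamilton--Jacobi equations in the whole space, when the Hamiltonian grows like $|Du|^m$ with $1<m<2$ and the source and the initial datum may grow arbitrarily fast. By a $\theta$-method and a linearization, we first reduce the comparison principle to a gradient estimate for a linear equation with a rough drift. We then prove this estimate by splitting the drift at dyadic levels. Comparison follows for an arbitrary subsolution and any supersolution bounded from below by $-C(1+|x|^{m/(m-1)})$, and this exponent is optimal. The result settles the uniqueness problem left open by Quaas and Rodr\'iguez-Paredes. The Hamiltonian need not be convex, and the diffusion matrix is only assumed bounded, uniformly elliptic and uniformly continuous.
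\end{abstract}

\noindent\textbf{MSC-classification}: 35K55, 35B51, 35A02, 49L25, 60H30

\section{Introduction}

Fix $T>0$, an integer $N\ge1$ and $m>1$, and put $p=m/(m-1)$. We consider the equation
\begin{equation}\label{eq}
\partial_tu-\tr\big(a(t,x)D^2u\big)+H(t,x,Du)=f(t,x)\quad\text{in }(0,T]\times\R^N,
\end{equation}
with initial condition $u(0,\cdot)=g$. The matrix $a$ is uniformly elliptic, the Hamiltonian $H(t,x,z)$ grows like $|z|^m$, and no growth condition from above is imposed on $f$, $g$ or $u$. The model case is
\begin{equation}\label{model}
\partial_tu-\Delta u+|Du|^m=f.
\end{equation}

Equation \eqref{model} describes the optimal control of a Brownian motion through its drift, when a drift $b$ costs a multiple of $|b|^p$ and $f$, $g$ are the running and terminal costs. It is also the equation of a Markovian backward stochastic differential equation (BSDE) whose driver has growth of order $m$. Very large costs act as state constraints, as in the work of Lasry and Lions \cite{LL}. Uniqueness is classical under growth conditions. Da Lio and Ley \cite{DL1,DL2} proved comparison for convex Hamiltonians and solutions with $|u|\le C(1+|x|^p)$, and Ichihara \cite{I} treated data of polynomial growth. For the related ergodic problem see \cite{ABC,BM}, and for recent work on bounded solutions of forced equations see \cite{CM}.\medskip

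For data of arbitrary growth, Barles, Quaas and Rodr\'iguez-Paredes \cite{BQR} proved that \eqref{model} has a unique solution bounded from below when $m>2$. For $1<m\le 2$, Quaas and Rodr\'iguez-Paredes \cite{QR} determined the large-time behavior of such solutions and pointed out that their uniqueness remains open. The case $m=2$ can be linearized, so the difficulty lies in the range $1<m<2$. A concave change of unknown, which would make a subsolution bounded from above, creates an error of order $|Du|^2$. The term $|Du|^m$ cannot absorb it without a pointwise gradient bound. Bidaut-V\'eron \cite{BV} obtained such bounds for $f=0$, but they are not available for a general source.\medskip

Our starting point comes from the theory of BSDEs with unbounded data. The $\theta$-method of Briand and Hu \cite{BH} bounds $(\theta Y^1-Y^2)/(1-\theta)$ uniformly in $\theta$ and then lets $\theta\to1$. Related arguments for partial differential equations appear in \cite{BP,DL1}. Hu, Moreau and Wang \cite{HMW} studied quadratic mean-field reflected BSDEs by linearizing the driver in the bounded case, and by the $\theta$-method in the unbounded case. In their existence proof the $\theta$-dependent error disappears along an approximating sequence, before $\theta$ is sent to $1$. The uniform bound comes from exponential moments of the data in \cite{BH,HMW}, and from sub-exponential moments in the subquadratic theory of Fan and Hu \cite{FH}. Our data need not have any moment.\medskip

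We use the two tools of \cite{HMW} together. The $\theta$-difference of a subsolution and a supersolution produces an absorbing gradient term. A suitable linearization produces a drift $b$, for which the supersolution yields a Lyapunov function. This leads to
\begin{equation}\label{intro}
\cL_bw+\varepsilon|Dw|^m\le0,\qquad \cL_bV\ge1+|b|^p,\qquad V\ge0,
\end{equation}
where $\cL_b=\partial_t-\tr(aD^2)+b\cdot D$ and $w(0,\cdot)\le0$. The source $f$ has disappeared. We show that \eqref{intro} forces $w\le0$, however small $\varepsilon$ is. To do so we multiply $w$ by a cut-off function $\chi$ that solves $\cL_b\chi=0$ in a large ball. The main new step is to control $|D\chi|^p$ by $1+|b|^p$, up to a term $\cL_bY$ with $Y\geq0$.\medskip

The outcome is a comparison principle for $1<m<2$ in which the subsolution is arbitrary, while the supersolution and the source are only required to lie above $-C(1+|x|^p)$. To our knowledge this is new already for \eqref{model}. Convexity of $H$ is replaced by a condition along rays, and lower obstacles are allowed. An example shows that the exponent $p$ cannot be increased.\medskip

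Section 2 contains the reduction to \eqref{intro} and explains the scheme in the easy case $m\ge2$. Section 3 proves the comparison principle for $1<m<2$. Section 4 deduces well-posedness and answers the question of \cite{QR} in the class of viscosity solutions.

\subsubsection*{Notation.}
We write $\jx=(1+|x|^2)^{1/2}$ and $\cL=\cL_0$, and we fix $q=N+3$. Differential inequalities are understood almost everywhere. We use the following sets and spaces.
\begin{description}
\item[$\bullet$] $B_R(x)$ is the open ball of radius $R$ centered at $x$, and $B_R=B_R(0)$.
\item[$\bullet$] $Q_{\tau,R}=(\tau,T]\times B_R$, and $\partial_*Q_{\tau,R}$ is its parabolic boundary.
\item[$\bullet$] $W^{1,2}_q$ is the space of functions $\varphi$ with $\varphi,\partial_t\varphi,D\varphi,D^2\varphi\in L^q$. Since $q>N+2$, both $\varphi$ and $D\varphi$ are H\"older continuous up to the boundary of a smooth cylinder.
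\item[$\bullet$] $\cW$ is the set of continuous functions on $[0,T]\times\R^N$ that lie in $W^{1,2}_q(Q_{\tau,R})$ for all $\tau,R>0$.
\item[$\bullet$] A \emph{drift} is a Borel vector field $b$ that is bounded on $Q_{\tau,R}$ for all $\tau,R>0$.
\item[$\bullet$] $\cV(b)$ is the set of all $V\in\cW$ such that $V\ge0$ and $\cL_bV\ge1+|b|^p$.
\end{description}
We shall often use the identities $p(m-1)=m$ and $(p-1)(m-1)=1$.

\section{A reminder in the quadratic and superquadratic case}

\subsection{Preliminaries}

Everything in this subsection holds for all $m>1$.

\begin{definition}
A subsolution (supersolution) of \eqref{eq} is a function $u\in\cW$ such that $\cL u+H(t,x,Du)\le f$ (respectively $\ge f$). A solution is both.
\end{definition}

\noindent Classical solutions that are continuous up to $t=0$ belong to $\cW$. We assume that $H$ and $f$ are real Borel functions, and that the following conditions hold for some constants $\nu,\alpha,\beta>0$ and $M\ge1$.
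\begin{description}
\item[(H1)] The symmetric matrix $a$ is uniformly continuous on $[0,T]\times\R^N$, and $\nu I\le a\le\nu^{-1}I$.
\item[(H2)] For all $t,x,z,z'$, we have $|H(t,x,0)|\le\beta\jx^p$ and
\[
|H(t,x,z)-H(t,x,z')|\le\beta\big(\jx+|z|^{m-1}+|z'|^{m-1}\big)|z-z'|.
\]
\item[(H3)] For all $t,x,z$ and all $\theta\in(0,1)$,
\[
\theta H(t,x,z)-H(t,x,\theta z)\ge(1-\theta)\big(\alpha|\theta z|^m-\beta\jx^p\big).
\]
\item[(H4)] $f(t,x)\ge-M\jx^p$.
\end{description}

\begin{remark}\label{examples}{\upshape
Condition (H3) is an integrated form of the classical structure condition which bounds $z\cdot D_zH-H$ from below. Conditions (H2) and (H3) hold in the following cases.

(a) $H=\kappa(t,x,z/|z|)|z|^m$, where $\kappa$ lies between two positive constants and is uniformly Lipschitz in its last variable. Indeed, $\theta^{1-m}-1\ge(m-1)(1-\theta)$. For $N\ge2$ such Hamiltonians need not be convex.

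(b) $H$ is convex in $z$ and $c|z|^m-C\jx^p\le H\le C(|z|^m+\jx^p)$. Then (H2) is the usual Lipschitz bound for convex functions. If $\xi$ is a subgradient at $\theta z$, the left side of (H3) is at least $(1-\theta)H^*(\xi)$, where $H^*$ is the Legendre transform in $z$. The upper bound on $H$ gives $H^*(\xi)\ge c'|\xi|^p-C\jx^p$, and $\xi\cdot\theta z\ge H(t,x,\theta z)-H(t,x,0)$ gives $|\xi|^p\ge c'|\theta z|^m-C'\jx^p$.

(c) Any of the above plus $b_0(t,x)\cdot z$, where $|b_0|\le C\jx$.}
\end{remark}

\noindent We recall three facts from linear parabolic theory; see \cite[Chapter IV]{LSU} and \cite[Chapter VII]{Li}. For negative times we set $a(t,\cdot)=a(0,\cdot)$.

\begin{lemma}\label{linear}
Assume \emph{(H1)}. Let $c$ be a bounded Borel vector field and let $\kappa\ge0$ be a constant.
\begin{description}
\item[(i)] For $F\in L^q(Q_{\tau,R})$ and smooth $\zeta$, there is a unique $\varphi\in W^{1,2}_q(Q_{\tau,R})$ with $\cL_c\varphi+\kappa\varphi=F$ and $\varphi=\zeta$ on $\partial_*Q_{\tau,R}$. Moreover $\|\varphi\|_{W^{1,2}_q}\le C(\|F\|_{L^q}+\|\zeta\|_{W^{1,2}_q})$, with $C$ independent of $F$ and $\zeta$.
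\item[(ii)] If $\varphi\in W^{1,2}_q(Q_{\tau,R})$ and $\cL_c\varphi+\kappa\varphi\le0$, then $\varphi\le\max_{\partial_*Q_{\tau,R}}\varphi^+$.
\item[(iii)] Let $\Omega$ be a ball of radius at least $1$, $x_0\in\overline\Omega$, $0<r\le1$ and $\Sigma=(t_0-r^2,t_0)\times(\Omega\cap B_r(x_0))$. If $|c|\le1/r$ and $\varphi\in W^{1,2}_q(\Sigma)$ vanishes for $x\in\partial\Omega\cap B_r(x_0)$, then
\[
|D\varphi(t_0,x_0)|\le K_0\big(r^{-1}\|\varphi\|_{L^\infty(\Sigma)}+r\|\cL_c\varphi\|_{L^\infty(\Sigma)}\big),
\]
where $K_0$ depends only on $N$, $\nu$ and the modulus of continuity of $a$.
\end{description}
\end{lemma}

\noindent For $r=1$, assertion (iii) is the local $W^{1,2}_q$ estimate followed by the Sobolev embedding. The estimate is used in the interior or at a lateral boundary of curvature at most $1$. The general case follows by parabolic scaling, which enlarges $\Omega$, preserves $\nu$ and does not worsen the modulus of continuity of $a$.\medskip

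The next lemma is our linearization. For convex $H$ a subgradient at $z$ would serve. In general the vector has to depend on both arguments.

\begin{lemma}\label{lin}
Assume \emph{(H2)} and \emph{(H3)}. There are constants $c_0,C_0>0$, depending only on $m,\alpha,\beta$, and a Borel map $B=B(t,x,z,z')\in\R^N$ such that $H(t,x,z)\ge c_0|z|^m-C_0\jx^p$ and
\begin{align}
|B|^p&\le C_0\big(|z|^m+\jx^p\big),\label{B1}\\
B\cdot z-H(t,x,z)&\ge\alpha|z|^m-C_0\jx^p,\label{B2}\\
H(t,x,z')-H(t,x,z)&\ge B\cdot(z'-z).\label{B3}
\end{align}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\noindent The two functions to be compared are subject to the following condition.
\begin{description}
\item[(H5)] The function $v$ is a supersolution with $v\ge-M\jx^p$. The function $u\in\cW$ satisfies $\cL u+H(t,x,Du)\le f$ on the set $\{u>v\}$, and $u(0,\cdot)\le v(0,\cdot)$.
\end{description}

\begin{lemma}\label{theta}
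Assume \emph{(H1)}--\emph{(H5)}. There is $h>0$, depending only on $N,m,\nu,\alpha,\beta,M$, such that the following holds if $T\le h$. There is $V\in\cW$, $V\ge0$, such that for each $\theta\in(0,1)$ one can find a drift $b$ with $\cV(b)\ne\emptyset$ and a constant $\varepsilon>0$ for which
\[
w_\theta:=\frac{\theta}{1-\theta}(u-v)-2V
\]
satisfies $w_\theta(0,\cdot)\le0$ and $\cL_bw_\theta+\varepsilon|Dw_\theta|^m\le0$ on $\{w_\theta>0\}$.
\end{lemma}
\begin{proof}
Let $\mu\ge1$ be a constant to be chosen, and set
\[
h=1/\mu,\qquad\Phi=Me^{\mu t}\jx^p,\qquad V=v+\Phi\ge0,\qquad b=B(t,x,Dv,\theta Du).
\]
By \eqref{B1}, $b$ is a drift. In this proof $C$ depends only on $N,m,\nu,\alpha,\beta,M$, and not on $\mu$ or $\theta$.

By \eqref{B2} and (H4),
\begin{equation}\label{t1}
\cL_bv\ge f+b\cdot Dv-H(t,x,Dv)\ge\alpha|Dv|^m-C\jx^p.
\end{equation}
For $t\le h$ we have $|D^2\Phi|+|D\Phi|^m\le C\jx^p$. Young's inequality and \eqref{B1} then give
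\begin{equation}\label{t2}
\cL_b\Phi\ge(\mu-C)\jx^p-\frac\alpha4|Dv|^m.
\end{equation}
Now consider the $\theta$-difference $\delta_\theta=(\theta u-v)/(1-\theta)$. On $\{u>v\}$,
\[
\cL(\theta u-v)+\big[\theta H(t,x,Du)-H(t,x,\theta Du)\big]+\big[H(t,x,\theta Du)-H(t,x,Dv)\big]\le-(1-\theta)f.
\]
Apply (H3) to the first bracket and \eqref{B3} to the second. With (H4), this yields
\begin{equation}\label{t3}
\cL_b\delta_\theta\le C\jx^p-\alpha|\theta Du|^m\quad\text{on }\{u>v\}.
\end{equation}
Observe that $w_\theta=\delta_\theta-v-2\Phi$, that $w_\theta(0,\cdot)\le0$, and that $\{w_\theta>0\}\subset\{u>v\}$. Put $S=|Dv|^m+\jx^p$. By \eqref{t1}--\eqref{t3}, we can fix $\mu$ so large that
\[
\cL_bV\ge\frac\alpha2S,\qquad\text{and}\qquad\cL_bw_\theta\le-\frac\alpha2\big(|\theta Du|^m+S\big)\ \text{ on }\{w_\theta>0\}.
\]
Since $1+|b|^p\le(1+C_0)S$, a multiple of $V$ belongs to $\cV(b)$. Since $|Dw_\theta|^m\le C(1-\theta)^{-m}(|\theta Du|^m+S)$, the claim holds with $\varepsilon=\alpha(1-\theta)^m/(2C)$.
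\end{proof}

\noindent We now introduce the cut-off functions. Given a drift $b$, $\tau\in(0,T)$ and $R\ge1$, let $\chi=\chi_{\tau,R}$ solve
\begin{equation}\label{chi}
\cL_b\chi=0\ \text{ in }Q_{\tau,R},\qquad\chi=\zeta_R:=1-|x|^2/R^2\ \text{ on }\partial_*Q_{\tau,R}.
\end{equation}
By Lemma \ref{linear}, $\chi$ exists in $W^{1,2}_q(Q_{\tau,R})$ and $0\le\chi\le1$. It vanishes on the lateral boundary. The comparison principle will follow from this property of $\chi$.
\begin{description}
\item[Cut-off estimate:] There is a constant $K_1$ such that, for all $\tau\in(0,T)$ and $R\ge1$, some $Y\in W^{1,2}_q(Q_{\tau,R})$ satisfies
\[
Y\ge0\ \text{ and }\ \cL_bY+|D\chi|^p\le K_1(1+|b|^p)\ \text{ in }Q_{\tau,R},\qquad Y\le K_1(1-\chi)\ \text{ on }\partial_*Q_{\tau,R}.
\]
\end{description}

\begin{lemma}\label{liouville}
Assume \emph{(H1)}. Let $b$ be a drift with $\cV(b)\neq\emptyset$ for which the cut-off estimate holds, and let $\varepsilon>0$. If $w\in\cW$, $w(0,\cdot)\le0$ and $\cL_bw+\varepsilon|Dw|^m\le0$ on $\{w>0\}$, then $w\le0$.
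\end{lemma}
\begin{proof}
Let $\psi\in C^2(\R)$ be convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with $\psi'\le1$. Then
\[
\cL_b\psi(w)\le-\varepsilon\psi'(w)|Dw|^m\le-\varepsilon|D\psi(w)|^m.
\]
Replacing $w$ by $\psi(w)$, we may assume that $w\ge0$, that $w(0,\cdot)=0$, and that the inequality for $w$ holds in the whole strip. Let $V$ be any element of $\cV(b)$.\medskip

\noindent{\bf Step 1 (The cut-off functions tend to one).} We have $\cL_b\jx\ge-N/\nu-|b|$. Hence $\widetilde V=(1+N/\nu)V+\jx$ satisfies $\cL_b\widetilde V\ge0$. On $\partial_*Q_{\tau,R}$ we have $1-\chi\le|x|/R$. The maximum principle gives
\begin{equation}\label{toone}
0\le1-\chi\le\widetilde V/R\quad\text{in }Q_{\tau,R}.
\end{equation}

\noindent{\bf Step 2 (A priori estimate).} Let $k=\max\{p,2\}$. Since $\cL_b\chi^k\le0$ and $w\ge0$,
\begin{align*}
\cL_b(w\chi^k)&=\chi^k\cL_bw+w\,\cL_b\chi^k-2k\chi^{k-1}aDw\cdot D\chi\\
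&\le-\varepsilon\chi^k|Dw|^m+2k\nu^{-1}\big(\chi^{k/m}|Dw|\big)\big(\chi^{k/p-1}|D\chi|\big)\le C_\varepsilon|D\chi|^p.
\end{align*}
Here we used Young's inequality, and $C_\varepsilon$ depends only on $\varepsilon,m,\nu$. Put $K_2=C_\varepsilon K_1$. By the cut-off estimate,
\[
\cL_b\big(w\chi^k+C_\varepsilon Y-K_2(V+1-\chi)\big)\le0.
\]
On $\partial_*Q_{\tau,R}$ the function in parentheses is at most $\max_{\overline B_R}w(\tau,\cdot)$. Since $Y\ge0$, the maximum principle and \eqref{toone} give
\[
w\,\big((1-\widetilde V/R)^+\big)^k\le K_2\big(V+\widetilde V/R\big)+\max_{\overline B_R}w(\tau,\cdot)\quad\text{in }Q_{\tau,R}.
\]
Letting $\tau\to0$ and then $R\to\infty$, we obtain
\begin{equation}\label{apriori}
w\le K_2V\quad\text{for every }V\in\cV(b).
\end{equation}

\noindent{\bf Step 3 (Removing the constant).} By \eqref{apriori} and $\cL_bw\le0$, the function $V-w/K_2$ again belongs to $\cV(b)$. By induction, $V-nw/K_2\in\cV(b)$ for every $n\ge1$. Thus $nw\le K_2V$ for every $n$, and $w=0$.
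\end{proof}

\begin{remark}{\upshape
Step 3 follows an idea of Marcus and V\'eron \cite{MV}, who pass from comparability of large solutions to their equality. It is the reason why the blow-up of $K_2$ as $\theta\to1$ does no harm.}
\end{remark}

\subsection{Revisit to the case $m\ge2$}

When $p\le2$, the cut-off estimate is just an energy identity.

\begin{theorem}\label{super}
Let $m\ge2$ and assume \emph{(H1)}--\emph{(H5)}. Then $u\le v$ on $[0,T]\times\R^N$.
\end{theorem}

\begin{remark}{\upshape
For \eqref{model} with $m>2$ and data bounded from below, comparison is due to \cite{BQR}, where viscosity solutions are allowed. We include Theorem \ref{super} because its proof shows how the lemmas above fit together.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{super}]
Let $b$ be any drift and $Y=(1-\chi)^2/(2\nu)$. Then $\cL_bY\le-|D\chi|^2\le1-|D\chi|^p$, so the cut-off estimate holds.

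Suppose first that $T\le h$. Lemmas \ref{theta} and \ref{liouville} give $w_\theta\le0$, that is,
\[
u-v\le\frac{2(1-\theta)}{\theta}V\quad\text{for all }\theta\in(0,1).
\]
Since $V$ does not depend on $\theta$, we get $u\le v$ by letting $\theta\to1$. For general $T$, apply this argument on $[0,h]$, then on $[h,2h]$, and so on. The constants in (H1)--(H5) are the same on each interval, so finitely many steps suffice.
\end{proof}

\section{Subquadratic Hamiltonian}

For $1<m<2$ we have $p>2$, and the energy identity no longer controls $|D\chi|^p$. We shall combine it with the Lipschitz estimate that holds for bounded drifts. Here is our main result.

\begin{theorem}\label{main}
Let $1<m<2$ and assume \emph{(H1)}--\emph{(H4)}. Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq}, with
\[
v\ge-M\jx^p\qquad\text{and}\qquad u(0,\cdot)\le v(0,\cdot).
\]
Then $u\le v$ on $[0,T]\times\R^N$. It suffices that $u$ satisfy the subsolution inequality on the set $\{u>v\}$.
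\end{theorem}

\begin{remark}{\upshape
The last sentence gives uniqueness, among solutions bounded from below by $-C\jx^p$, for the obstacle problem
\[
\min\big\{\cL u+H(t,x,Du)-f,\ u-\phi\big\}=0,
\]
which corresponds to a Markovian reflected BSDE. Indeed, if $u,v\in\cW$ are two solutions, then $v$ is a supersolution of \eqref{eq}, and $u>\phi$ on $\{u>v\}$. The obstacle $\phi$ may have any growth.}
\end{remark}

\noindent The theorem rests on the following lemma. Its proof follows the pattern of Marcinkiewicz interpolation \cite[Chapter I]{St}. The idea of deriving $L^p$ gradient estimates from comparison with Lipschitz solutions is familiar from Caffarelli and Peral \cite{CP}. Here the comparison is made at the level of the operator $\cL_b$, so that no integrability of $b$ with respect to Lebesgue measure enters the constants.

\begin{lemma}\label{key}
Let $p>2$ and assume \emph{(H1)}. Then the cut-off estimate holds for every drift $b$, with $Y=0$ on $\partial_*Q_{\tau,R}$. The constant $K_1$ depends only on $N,p,\nu$ and the modulus of continuity of $a$.
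\end{lemma}
\begin{proof}
Fix $\tau$ and $R$. For $\lambda\in\mathbb D:=\{1,2,4,\dots\}$, put $b_\lambda=b\one_{\{|b|\le\lambda\}}$ and let $\chi_\lambda\in W^{1,2}_q(Q_{\tau,R})$ solve
\begin{equation}\label{resolvent}
\cL_{b_\lambda}\chi_\lambda+\lambda^2\chi_\lambda=\lambda^2\chi\ \text{ in }Q_{\tau,R},\qquad\chi_\lambda=\zeta_R\ \text{ on }\partial_*Q_{\tau,R}.
\end{equation}
By the maximum principle, $0\le\chi_\lambda\le1$. Set $y_\lambda=\chi-\chi_\lambda$. This function vanishes on $\partial_*Q_{\tau,R}$. If $\lambda\ge\sup_{Q_{\tau,R}}|b|$, then $\chi$ itself solves \eqref{resolvent}, so $y_\lambda=0$.\medskip

\noindent{\bf Step 1 (Lipschitz estimate).} The function $\varphi=\chi_\lambda-\zeta_R$ vanishes on $\partial_*Q_{\tau,R}$. Since $R\ge1$, it satisfies
\[
|\varphi|\le1,\qquad|\cL_{b_\lambda}\varphi|\le\lambda^2+2N/\nu+2\lambda\le(3+2N/\nu)\lambda^2.
\]
Extend $\varphi$ and $b_\lambda$ by zero to $t<\tau$. The extension of $\varphi$ is still in $W^{1,2}_q$, because $\varphi(\tau,\cdot)=0$. Apply Lemma \ref{linear} (iii) with $\Omega=B_R$ and $r=1/\lambda$, and use $|D\zeta_R|\le2$. We obtain
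\begin{equation}\label{lip}
|D\chi_\lambda|\le K\lambda\quad\text{in }Q_{\tau,R},\qquad K:=K_0(4+2N/\nu)+2.
\end{equation}

\noindent{\bf Step 2 (Energy estimate).} Subtracting \eqref{resolvent} from \eqref{chi} gives
\[
\cL_by_\lambda+\lambda^2y_\lambda=-(b-b_\lambda)\cdot D\chi_\lambda.
\]
Together with \eqref{lip}, this yields
\begin{equation}\label{energy}
\begin{split}
\cL_b(y_\lambda^2)&=2y_\lambda\cL_by_\lambda-2aDy_\lambda\cdot Dy_\lambda\\
&\le-2\lambda^2y_\lambda^2+2K\lambda|y_\lambda||b|\one_{\{|b|>\lambda\}}-2\nu|Dy_\lambda|^2\\
&\le K^2|b|^2\one_{\{|b|>\lambda\}}-2\nu|Dy_\lambda|^2.
\end{split}
\end{equation}
Only the part of the drift above level $\lambda$ appears on the right.\medskip

\noindent{\bf Step 3 (Summation).} Let $Y_0=\sum_{\lambda\in\mathbb D}\lambda^{p-2}y_\lambda^2$. The sum is finite, so $Y_0\in W^{1,2}_q(Q_{\tau,R})$. Also $Y_0\ge0$, and $Y_0=0$ on $\partial_*Q_{\tau,R}$. Since $p>2$,
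\[
\sum_{\lambda\in\mathbb D}\lambda^{p-2}|b|^2\one_{\{|b|>\lambda\}}\le\frac{|b|^p}{1-2^{2-p}}.
\]
At a point where $|D\chi|\ge2K$, choose $\lambda\in\mathbb D$ with $2K\lambda\le|D\chi|<4K\lambda$. By \eqref{lip}, $|Dy_\lambda|\ge|D\chi|/2$ at this point, and hence $\lambda^{p-2}|Dy_\lambda|^2\ge\frac14(4K)^{2-p}|D\chi|^p$. Therefore, at every point,
\[
\sum_{\lambda\in\mathbb D}\lambda^{p-2}|Dy_\lambda|^2\ge\tfrac14(4K)^{2-p}\big(|D\chi|^p-(2K)^p\big).
\]
Multiply \eqref{energy} by $\lambda^{p-2}$ and sum over $\lambda$. We find
\[
\cL_bY_0+\frac\nu2(4K)^{2-p}\big(|D\chi|^p-(2K)^p\big)\le\frac{K^2}{1-2^{2-p}}|b|^p.
\]
Thus $Y=2\nu^{-1}(4K)^{p-2}Y_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $T\le h$, and fix $\theta\in(0,1)$. Let $V$, $b$, $\varepsilon$ and $w_\theta$ be given by Lemma \ref{theta}. By Lemma \ref{key}, the cut-off estimate holds for $b$, so Lemma \ref{liouville} gives $w_\theta\le0$. Hence $u-v\le2\theta^{-1}(1-\theta)V$, and $u\le v$ follows as $\theta\to1$. A general interval is covered by finitely many intervals of length at most $h$, as in the proof of Theorem \ref{super}.
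\end{proof}

\begin{remark}\label{sharp}{\upshape
The exponent $p$ in the lower bound on $v$ is optimal, already for \eqref{model} with $f=0$ and $T=1$. Let $n\ge1$, $\ell(t)=t^{-n}$ and $s(t)=|\ell'(t)|^{p-1}$. Then $s\ge1$, $s$ is decreasing and $s|\ell'|=s^m$. Let $\psi(r)=r-1+e^{-r}$ for $r\ge0$ and $\psi(r)=0$ for $r<0$. Define
\[
v(t,x)=-\psi(r),\qquad r=s(t)\big(x_1-\ell(t)\big),\qquad v(0,\cdot)=0.
\]
On each ball $v$ vanishes for small $t$, and $\psi\in C^{1,1}$, so $v\in\cW$. Where $r>0$ we have $\partial_tr\le s^m$, $0\le\psi'\le1$ and $\psi''=1-\psi'$. Since $m<2$,
\[
\partial_tv-\Delta v+|Dv|^m\ge-s^m\psi'+s^2\psi''+s^m(\psi')^m\ge s^m(1-\psi')^2\ge0.
\]
Thus $v$ is a supersolution that starts from zero and takes negative values, while $u=0$ is a solution. Where $r>0$ we also have $s=(n\ell^{1+1/n})^{p-1}$ and $\ell\le x_1$. Hence
\[
v\ge-n^{p-1}|x|^{p+(p-1)/n},
\]
and $n$ is arbitrary.}
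\end{remark}

\begin{remark}{\upshape
The continuity of $a$ is used only through Lemma \ref{linear}. Our argument does not cover merely measurable or degenerate diffusion matrices, for which the estimate \eqref{lip} is not available.}
\end{remark}

\section{Existence and stability}

We now combine Theorem \ref{main} with standard local estimates. The condition on the data is as follows.
\begin{description}
\item[(H4')] The function $f$ is locally bounded on $[0,T]\times\R^N$, the function $g$ is continuous, and both $f-H(\cdot,\cdot,0)$ and $g$ are bounded from below by $-M$.
\end{description}
In view of (H2), this implies (H4) with a larger constant.

\begin{theorem}\label{wp}
Let $1<m<2$ and assume \emph{(H1)}--\emph{(H3)} and \emph{(H4')}. Then \eqref{eq} has a solution $u$ that is bounded from below and satisfies $u(0,\cdot)=g$. It is the only solution with this initial datum such that $u\ge-C\jx^p$ for some $C$.

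Moreover, let $u_n\in W^{1,2}_q(Q_{0,n})$ solve \eqref{eq} in $Q_{0,n}$, with arbitrary values on the lateral boundary. Suppose that $u_n\ge-C\jx^p$ with $C$ independent of $n$, and that $u_n(0,\cdot)\to g$ locally uniformly. Then $u_n\to u$ locally uniformly on $[0,T]\times\R^N$.
\end{theorem}

\noindent Comparison in a bounded cylinder is elementary. By \eqref{B3}, the difference of a subsolution and a supersolution is a subsolution of a linear equation with bounded drift, and Lemma \ref{linear} (ii) applies. We shall also need the Dirichlet problem.

\begin{lemma}\label{dirichlet}
Under the assumptions of Theorem \ref{wp}, let $\zeta$ be smooth on $[0,T]\times\overline B_R$. Then \eqref{eq} has a solution $u\in W^{1,2}_q(Q_{0,R})$ with $u=\zeta$ on $\partial_*Q_{0,R}$, and $u\ge\min\zeta-Mt$.
\end{lemma}
\begin{proof}
Consider the space of functions $\varphi$ such that $\varphi$ and $D\varphi$ are continuous on $\overline Q_{0,R}$. Let $\Gamma(\varphi)$ be the solution of $\cL u=f-H(t,x,D\varphi)$ with boundary values $\zeta$. By Lemma \ref{linear} (i), $\Gamma$ is continuous and compact on this space.

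Suppose that $u=\sigma\Gamma(u)$ for some $\sigma\in[0,1]$. By (H2), $\cL_cu=\sigma(f-H(\cdot,\cdot,0))$ for some bounded field $c$. The maximum principle bounds $\|u\|_\infty$ independently of $u$ and $\sigma$. The Gagliardo--Nirenberg inequality $\|Du\|_{L^{2q}}^2\le C\|u\|_\infty\|u\|_{W^{1,2}_q}$ then gives
\[
\|u\|_{W^{1,2}_q}\le C\big(1+\|Du\|_{L^{2q}}^m\big)\le C\big(1+\|u\|_{W^{1,2}_q}^{m/2}\big).
\]
As $m<2$, this is an a priori bound, and the Leray--Schauder theorem provides a fixed point. The lower bound follows because $\min\zeta-Mt$ is a subsolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Uniqueness follows from Theorem \ref{main}. By Lemma \ref{dirichlet}, applied with smooth approximations of $g$, there is a sequence $(u_n)$ as in the statement that is uniformly bounded from below. It is therefore enough to show that any sequence as in the statement has a subsequence converging locally uniformly to a solution.\medskip

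\noindent{\bf Step 1 (Local bounds).} Fix $x_0$, and put $d=1-|x-x_0|^2$ and $\Psi=d^{-p}$ in $B_1(x_0)$. Near the boundary of this ball, $|D^2\Psi|\le Cd^{-p-2}$ and $|D\Psi|^m\ge c\,d^{-m(p+1)}$. Since $m(p+1)=p+2m>p+2$, the lower bound on $H$ in Lemma \ref{lin} shows that $\cL\Psi+H(t,x,D\Psi)$ is bounded from below. So for large $A$, the function $A(1+t)+\Psi$ is a supersolution in $(0,T]\times B_1(x_0)$ that dominates $u_n$ for all large $n$. Hence $(u_n)$ is locally uniformly bounded.

Given $\eta>0$, choose $A$ large and then $A'$ large. For large $n$, the functions
\[
g(x_0)\pm\big(\eta+A|x-x_0|^2+A't\big)
\]
are then upper and lower barriers for $u_n$ in $(0,T]\times B_1(x_0)$. This gives equicontinuity at $t=0$.\medskip

\noindent{\bf Step 2 (Gradient bounds).} Fix $\tau,R>0$. For large $n$ we have $|u_n|\le M_1$ and $|\cL u_n|\le M_1(1+|Du_n|^m)$ in $Q_{\tau,R}$, with $M_1$ independent of $n$. Put $\rho(t,x)=\min\{1,\sqrt{t-\tau},R-|x|\}$. Suppose that $\rho|Du_n|$ has a positive maximum, attained at $(t_0,x_0)$, and write $\rho_0$ and $G$ for the values of $\rho$ and $|Du_n|$ there. On the backward cylinder of radius $\rho_0/2$ at this point, $\rho\ge\rho_0/2$ and so $|Du_n|\le2G$.

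Let $r=2K_0M_1/G$. If $r>\rho_0/2$, then $\rho_0G\le4K_0M_1$. Otherwise Lemma \ref{linear} (iii) gives
\[
G\le\frac G2+\frac{2K_0^2M_1^2}{G}\big(1+(2G)^m\big),
\]
which bounds $G$ because $m<2$. Thus $(Du_n)$ is locally uniformly bounded for $t>0$.\medskip

\noindent{\bf Step 3 (The limit).} By the interior $W^{1,2}_q$ estimate, $(u_n)$ is bounded in $W^{1,2}_q(Q_{\tau,R})$ for all $\tau,R>0$. Along a subsequence, $u_n$ converges weakly in these spaces, and $u_n$ and $Du_n$ converge uniformly on each $Q_{\tau,R}$. By Step 1, $u_n$ converges locally uniformly up to $t=0$. The limit is a solution with initial datum $g$, and it inherits the lower bound of $(u_n)$.
\end{proof}

\noindent Finally we return to the model equation and to viscosity solutions.

\begin{corollary}\label{visc}
Let $1<m<2$. Let $f$ be locally H\"older continuous on $[0,T]\times\R^N$ and $g$ continuous, both bounded from below. Let $\underline u$ and $\overline u$ be real functions on $[0,T]\times\R^N$. Suppose that $\underline u$ is an upper semicontinuous viscosity subsolution of \eqref{model}, that $\overline u$ is a lower semicontinuous viscosity supersolution bounded from below, and that $\underline u(0,\cdot)\le g\le\overline u(0,\cdot)$. Then $\underline u\le\overline u$ on $[0,T)\times\R^N$.

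In particular, \eqref{model} has exactly one continuous viscosity solution that is bounded from below and has initial datum $g$. This solution is classical.
\end{corollary}
\begin{proof}
Let $-M$ be a lower bound for $f$, $g$ and $\overline u$. Choose smooth functions $g_n^\pm$ with $1/n\le\pm(g_n^\pm-g)\le2/n$ on $\overline B_n$, and set
\[
\zeta_n^+=g_n^++A_nt,\qquad\zeta_n^-=(g_n^-+M+2)e^{-A_nt}-M-2.
\]
By semicontinuity, $\zeta_n^+\ge\underline u$ and $\zeta_n^-\le\overline u$ on $[0,T]\times\overline B_n$ if $A_n$ is large. Let $u_n^\pm$ be given by Lemma \ref{dirichlet} with boundary values $\zeta_n^\pm$. They are bounded from below uniformly in $n$. By Schauder theory they are classical in the interior, and so is the solution $u$ of Theorem \ref{wp}.

For $\eta>0$, the functions $u_n^\pm\pm\eta/(T-t)$ are a strict classical supersolution and a strict classical subsolution. Using them as test functions and letting $\eta\to0$, we get $\underline u\le u_n^+$ and $u_n^-\le\overline u$ on $[0,T)\times B_n$. By Theorem \ref{wp}, both sequences $(u_n^\pm)$ converge to $u$. Hence $\underline u\le u\le\overline u$.
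\end{proof}

\begin{remark}{\upshape
For $m=2$, the substitution $e^{-u}$ makes \eqref{model} linear. Continuous viscosity solutions are therefore classical, and Theorem \ref{super} applies to them. Together with Corollary \ref{visc}, this gives uniqueness in the whole range $1<m\le2$ considered in \cite{QR}.

Remark \ref{sharp} also shows that the uniqueness class in Theorem \ref{wp} is optimal. The function $v$ constructed there solves \eqref{model} with zero initial datum for a nonnegative, locally bounded source. It is not bounded from below, so it differs from the solution given by Theorem \ref{wp}.}
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lin}}

Fix $(t,x)$ and put $\sigma=\jx^{p-1}$, so that $\sigma^{m-1}=\jx$ and $\sigma^m=\jx^p$. The function $\widetilde H(z)=\sigma^{-m}H(t,x,\sigma z)$ satisfies (H2) and (H3) with $\jx$ replaced by $1$. If $\widetilde B$ has the required properties for $\widetilde H$, again with $\jx$ replaced by $1$, then $B=\sigma^{m-1}\widetilde B(z/\sigma,z'/\sigma)$ has them for $H$. So we may assume that $\jx=1$, and we write $H(z)$. All constants below depend only on $m,\alpha,\beta$.

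By (H2), $|H(z)|\le C(1+|z|)^m$. For $|z|>1$, condition (H3) with $\theta=1/|z|$ gives $H(z)\ge-C|z|$. Hence $H(z)\ge-C(1+|z|)$ for all $z$. Then (H3) with $\theta=1/2$ gives
\[
H(z)\ge2H(z/2)+\alpha2^{-m}|z|^m-\beta\ge c_0|z|^m-C,
\]
which is the first assertion.

Write $\varrho=1+|z|$, and choose $C_1$ such that $|H(z)|+\alpha|z|^m+\beta\le C_1\varrho^m$. By the lower bound just proved, there is $L\ge1$ such that
\begin{equation}\label{far}
H(z')-H(z)\ge2C_1\varrho^{m-1}|z'|\quad\text{whenever }|z'|\ge L\varrho.
\end{equation}
Put $\Lambda=(2C_1+3\beta L^{m-1})\varrho^{m-1}$. By (H2), $\Lambda$ is a Lipschitz constant for $H$ on $B_{L\varrho}$. Together with \eqref{far}, this gives
\begin{equation}\label{oneside}
H(z')-H(z)\ge-\Lambda|z'-z|\quad\text{for all }z'.
\end{equation}
Let $\sgn(\xi)=\xi/|\xi|$ for $\xi\ne0$, and $\sgn(0)=0$.

If $|z|\le1$, take $B=-\Lambda\sgn(z'-z)$. Then \eqref{B3} is \eqref{oneside}, while \eqref{B1} and \eqref{B2} hold for large $C_0$.

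If $|z|>1$, write $z'=sz+\eta$ with $\eta\perp z$, and put $\kappa_0=H(z)+\alpha|z|^m-\beta$. Note that
\begin{equation}\label{kap}
|\kappa_0|\le2C_1\varrho^{m-1}|z|\le\Lambda|z|.
\end{equation}
Define
\[
B=\kappa\frac{z}{|z|^2}-\Lambda\sgn(\eta),\qquad\kappa=\begin{cases}\Lambda|z|&\text{if }s\le1,\\ \kappa_0&\text{if }s>1.\end{cases}
\]
Then $|B|\le2\Lambda$ and $B\cdot z=\kappa\ge\kappa_0$, which give \eqref{B1} and \eqref{B2}. Moreover,
\[
B\cdot(z'-z)=\kappa(s-1)-\Lambda|\eta|.
\]
We check \eqref{B3} in three cases.
\begin{description}
\item[$\bullet$] If $s\le1$, then $B\cdot(z'-z)\le-\Lambda|z'-z|$, and \eqref{oneside} applies.
\item[$\bullet$] If $s>1$ and $|z'|\ge L\varrho$, then \eqref{kap} and $s|z|\le|z'|$ give $B\cdot(z'-z)\le2C_1\varrho^{m-1}|z'|$, and \eqref{far} applies.
\item[$\bullet$] If $s>1$ and $|z'|<L\varrho$, then $sz\in B_{L\varrho}$, so $H(z')\ge H(sz)-\Lambda|\eta|$. Condition (H3) at the point $sz$ with $\theta=1/s$ gives $H(sz)-H(z)\ge(s-1)\kappa_0$. Adding these two inequalities gives \eqref{B3}.
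\end{description}
The formulas for $B$ are Borel in $(t,x,z,z')$, and the lemma is proved.

\begin{thebibliography}{99}

\bibitem{ABC} A. Arapostathis, A. Biswas and L. Caffarelli, On uniqueness of solutions to viscous HJB equations with a subquadratic nonlinearity in the gradient. Comm. Partial Differential Equations 44 (2019), 1466--1480.

\bibitem{BM} G. Barles and J. Meireles, On unbounded solutions of ergodic problems in $\R^m$ for viscous Hamilton--Jacobi equations. Comm. Partial Differential Equations 41 (2016), 1985--2003.

\bibitem{BP} G. Barles and A. Porretta, Uniqueness for unbounded solutions to stationary viscous Hamilton--Jacobi equations. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 5 (2006), 107--136.

\bibitem{BQR} G. Barles, A. Quaas and A. Rodr\'iguez-Paredes, Large-time behavior of unbounded solutions of viscous Hamilton--Jacobi equations in $\R^N$. Comm. Partial Differential Equations 46 (2021), 547--572.

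\bibitem{BV} M.-F. Bidaut-V\'eron, Local and global estimates of solutions of Hamilton--Jacobi parabolic equation with absorption. arXiv:1407.1969.

\bibitem{BH} P. Briand and Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal conditions. Probab. Theory Related Fields 141 (2008), 543--567.

\bibitem{CP} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form. Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CM} R. Castillo and M. Majdoub, Growth versus boundedness for viscous Hamilton--Jacobi equations with a forcing term: a Fujita-type dichotomy. arXiv:2611.30060.

\bibitem{DL1} F. Da Lio and O. Ley, Uniqueness results for second-order Bellman--Isaacs equations under quadratic growth assumptions and applications. SIAM J. Control Optim. 45 (2006), 74--106.

\bibitem{DL2} F. Da Lio and O. Ley, Convex Hamilton--Jacobi equations under superlinear growth conditions on data. Appl. Math. Optim. 63 (2011), 309--339.

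\bibitem{FH} S. Fan and Y. Hu, Existence, uniqueness, comparison theorem and stability theorem for unbounded solutions of scalar BSDEs with sub-quadratic generators. arXiv:1909.10081.

\bibitem{HMW} Y. Hu, R. Moreau and F. Wang, Quadratic mean-field reflected BSDEs. Probab. Uncertain. Quant. Risk 7 (2022), 169--194.

\bibitem{I} N. Ichihara, Large time asymptotic problems for optimal stochastic control with superlinear cost. Stochastic Process. Appl. 122 (2012), 1248--1275.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type. American Mathematical Society, 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem. Math. Ann. 283 (1989), 583--630.

\bibitem{Li} G. M. Lieberman, Second Order Parabolic Differential Equations. World Scientific, 1996.

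\bibitem{MV} M. Marcus and L. V\'eron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case. Arch. Rational Mech. Anal. 144 (1998), 201--231.

\bibitem{QR} A. Quaas and A. Rodr\'iguez-Paredes, Large-time behavior of unbounded solutions of the viscous Hamilton--Jacobi equation: quadratic and subquadratic cases. arXiv:2111.03710.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
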